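\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathcal Q}
\newcommand{\V}{\mathcal V}
\newcommand{\LL}{\mathbf L}
\newcommand{\bmo}{\mathrm{bmo}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}

\begin{document}
\title[Optimal orders for multilinear oscillatory integrals]{Optimal orders for multilinear oscillatory integrals with dispersive phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find necessary and sufficient conditions for all multilinear oscillatory integral operators with phases of order $s$ and amplitudes of order $m$ to be bounded between Lebesgue spaces, local Hardy spaces and $\bmo$. All exponents and all end-points are covered. For H\"older exponents with a Banach target, we also solve the same problem for each individual tuple of non-degenerate homogeneous phases.
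\end{abstract}
\maketitle

\section{Introduction}

This paper determines how fast the amplitude $\sigma$ must decay for the operator
\[
T^\Phi_\sigma(f_1,\dots,f_N)(x)=(2\pi)^{-nN}\int_{\R^{nN}}\sigma(x,\Xi)\,e^{i\Phi(x,\Xi)}\prod_{j=1}^N\widehat f_j(\xi_j)\,d\Xi
\]
to be bounded. Here $n\ge1$, $N\ge2$, $\Xi=(\xi_1,\dots,\xi_N)$ and
\[
\Phi(x,\Xi)=\varphi_0(\xi_1+\dots+\xi_N)+\sum_{j=1}^N\big(x\cdot\xi_j+\varphi_j(\xi_j)\big).
\]
Such operators arise from Duhamel's formula when $N$ free waves act as a source in a further dispersive equation. Water waves, capillary waves, and the Schr\"odinger and Airy equations correspond to phases of degree $\frac12$, $\frac32$, $2$ and $3$.

\subsection{Earlier boundedness results}

\begin{defn}
We write $\sigma\in S^m(n,N)$ if $|\partial_\Xi^\alpha\partial_x^\beta\sigma|\le C_{\alpha,\beta}\jap\Xi^{m-|\alpha|}$ for all $\alpha,\beta$. A real function $\varphi\in C^\infty(\R^n\setminus0)$ is a \emph{phase of order} $s>0$ if $|\partial^\alpha\varphi(\xi)|\le C_\alpha|\xi|^{s-|\alpha|}$ for all $\alpha$. The space $X^p$ is the local Hardy space $h^p$ for $p\le1$, $L^p$ for $1<p<\infty$, and $\bmo$ for $p=\infty$. Given $p_0,\dots,p_N$, we call $T_\sigma^\Phi$ \emph{bounded} if
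\[
\|T^\Phi_\sigma(f_1,\dots,f_N)\|_{X^{p_0}}\le C\prod_{j=1}^N\|f_j\|_{X^{p_j}}\quad\text{for all Schwartz functions }f_j.
\]
\end{defn}

Bilinear operators of this kind were studied by Bernicot and Germain \cite{BG}. For phases homogeneous of degree one, see \cite{RRS,KMTw}. Our starting point is a theorem of Bergfeldt, Rodr\'iguez-L\'opez, Rule and Staubach \cite[Theorem 1.4]{BRRS}. It asserts boundedness for phases of order $s$ when $1/p_0=\sum_{j\ge1}1/p_j$, $p_0>n/(n+\min(1,s))$ and
\begin{equation}\label{old}
m\le-sn\sum_{j=0}^N\Big|\frac1{p_j}-\frac12\Big|.
\end{equation}
For $\varphi_0\ne0$, sharpness is shown there only when $N=2$ and $p_0=2$.

Kato, Miyachi, Shida and Tomita improved \eqref{old} for two bilinear models with $s\neq1$. In \cite{KMST1} they treat $\varphi_0=0$, $\varphi_1=\varphi_2=|\xi|^s$. In \cite{KMST2} they treat $\varphi_0=\varphi_1=\varphi_2=|\xi|^s$, and prove the bound $L^\infty\times L^\infty\to L^\infty$ and its duals for
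\[
m<-\tfrac{ns}2-ns(1-s)\ \ (s<1),\qquad m<-\tfrac{ns}2\ \ (1<s\le2),\qquad m<-n(s-1)\ \ (s>2).
\]
They show that the last two numbers cannot be increased. They leave open the optimal order for $s<1$, and the end-point for every $s$.

\subsection{Overview of the results}
Put $t_+=\max(t,0)$ and
\[
m_*=-n\Big(\sum_{j=1}^N\frac1{p_j}-\frac1{p_0}\Big)-sn\sum_{j=1}^N\Big(\frac12-\frac1{p_j}\Big)_+-n\max\Big\{0,\ s\Big(\frac1{p_0}-\frac12\Big),\ \frac1{p_0}-1\Big\}.
\]

\begin{thm}\label{A}
Let $s>0$, $m\in\R$ and $p_0,\dots,p_N\in(0,\infty]$. The operator $T^\Phi_\sigma$ is bounded for all phases $\varphi_0,\dots,\varphi_N$ of order $s$ and all $\sigma\in S^m(n,N)$ if and only if
\begin{enumerate}
\item[(i)] $1/p_0\le\sum_{j=1}^N1/p_j$;
\item[(ii)] $p_0>n/(n+s)$;
\item[(iii)] $m\le m_*$, with strict inequality when $s<1$ and $p_0=\frac{2-2s}{2-s}$.
\end{enumerate}
For the class of phases that are also smooth at the origin, the same holds with {\rm(ii)} omitted.
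\end{thm}

Suppose that equality holds in (i). If $s\ge1$ or $p_0\ge\frac{2-2s}{2-s}$, and in particular if $p_0\geq1$, then $m_*$ exceeds the order in \eqref{old} by
\[
sn\Big[\sum_{j=1}^N\Big(\frac1{p_j}-\frac12\Big)_++\Big(\frac12-\frac1{p_0}\Big)_+\Big].
\]
For smaller $p_0$, high frequencies interacting to produce a low one give an obstruction that \eqref{old} does not reflect, and the statement in \cite{BRRS} needs a correction. For example, if $n=1$, $N=2$, $s=0.1$ and $1/p_1=1/p_2=0.54$, then \eqref{old} allows $m=-0.066$, whereas $m_*=-0.08$.

A symmetric notation will be convenient. Set
\[
a_0=1-\frac1{p_0},\qquad a_j=\frac1{p_j}\ \ (j\ge1),\qquad \kappa(a)=a+s\big(\tfrac12-a\big),\qquad\gamma(a)=a+s\big(\tfrac12-a\big)_+ .
\]
Write $\kappa_j=\kappa(a_j)$, $\gamma_j=\gamma(a_j)$, and $q_j=1/a_j$ when $a_j\ge0$. Then
\[
m_*=n\Big(1-(\gamma_0)_+-\sum_{j=1}^N\gamma_j\Big),
\]
and the exceptional case in (iii) is $\gamma_0=0$.

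The examples behind Theorem \ref{A} may have some vanishing phases, so one can hope for more when all the waves disperse. Let $\phi_0(\xi)=\varphi_0(-\xi)$ and $\phi_j=\varphi_j$ for $j\ge1$. Choose $\iota$ with $a_\iota=\max_{0\le j\le N}a_j$. Call an index $i\ne\iota$ \emph{resonant} if $\phi_\iota(\xi)+\phi_i(-\xi)\equiv0$. With the convention $\max\emptyset=-\infty$, define
\[
\delta=\begin{cases}
-\kappa_\iota,&s>1,\\[2pt]
s\max\Big\{a_\iota-\frac12-\sum_{j\ne\iota,i}\kappa_j:\ i\neq\iota\text{ is not resonant}\Big\},&s<1,
\end{cases}
\]
and
\[
m_\Phi=-\frac{sn(N-1)}2-n\delta_+.
\]

\begin{thm}\label{B}
Let $s>0$, $s\ne1$. Assume that every $\varphi_j\in C^\infty(\R^n\setminus0)$ is real and positively homogeneous of degree $s$, with $\det\nabla^2\varphi_j\ne0$ on $\R^n\setminus0$. Let $1\le p_j\le\infty$ and $1/p_0=\sum_{j\ge1}1/p_j$. Then $T^\Phi_\sigma$ is bounded for all $\sigma\in S^m(n,N)$ if and only if either $m<m_\Phi$, or $m=m_\Phi$ and one of the following holds:
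\begin{enumerate}
\item[(a)] $s>1$, $\delta<0$ and $a_\iota<1$;
\item[(b)] $s<1$, and either $\delta>0$ or $a_\iota<1$.
\end{enumerate}
\end{thm}

For the operator of \cite{KMST2}, the bound $\bmo\times\bmo\to\bmo$ therefore holds exactly when
\[
m\le-\tfrac{ns}2-\tfrac{ns(1-s)}2\ \ (s<1),\qquad m<-\tfrac{ns}2\ \ (1<s\le2),\qquad m<-n(s-1)\ \ (s>2).
\]
This answers both questions of \cite{KMST2} in the scale $X^p$. For $m<m_\Phi$ the proof also works with $L^1$ and $L^\infty$ in place of $h^1$ and $\bmo$. We do not determine the optimal order of an individual tuple when $p_0<1$ or when the exponents are not of H\"older type.

\begin{cor}\label{C}
Let the $\varphi_j$ be phases of order $s$, and let $T_\zeta$ be the multilinear Fourier multiplier with symbol $\zeta(\Xi)\in S^{m_\zeta}(n,N)$. Let $u$ solve
\[
i\partial_tu+\varphi_0(D)u=T_\zeta\big(e^{it\varphi_1(D)}f_1,\dots,e^{it\varphi_N(D)}f_N\big),\qquad u(0)=0.
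\]
Suppose that $p_0,\dots,p_N\in(1,\infty)$ satisfy {\rm(i)}, that $\varkappa\ge0$, and that $\varkappa_0:=\varkappa+m_*-m_\zeta\ge0$. Then
\[
\sup_{0\le t\le T}\|\jap D^{\varkappa_0}u(t)\|_{p_0}\le C_T\prod_{j=1}^N\|\jap D^\varkappa f_j\|_{p_j}.
\]
\end{cor}

For $s\ne1$ this improves \cite[Theorem 1.6]{BRRS}.

The proofs use two facts. A wave of frequency $2^k$ travels a distance $O(2^{k(s-1)})$, and in any interaction the two largest of the $N+1$ frequencies are comparable. On cubes of side $2^{k(s-1)}$ we measure the two highest waves in $L^2$, where the oscillation costs nothing. Local $L^2$ bounds combined with kernel estimates are also the main tool in \cite{KMST1,KMST2}, and amalgam norms were used for multilinear pseudodifferential operators in \cite{KMT}. To sum over $k$ at the critical order we prove a localised form of Jawerth's embedding \cite{J}. A related gain in summability for linear propagators is due to Rogers and Seeger \cite{RS}.

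Section \ref{s:pre} fixes notation, and Section \ref{s:sharp} proves necessity in both theorems. Sections \ref{s:lin} and \ref{s:dec} contain the linear estimates and the frequency decomposition. Sufficiency is proved in Sections \ref{s:A} and \ref{s:B}, and the corollary in Section \ref{s:C}.

\section{Notation and preliminaries}\label{s:pre}

The letter $M$ denotes an exponent that can be taken arbitrarily large, and $\eps$ a small positive constant. A function $G\ge0$ is \emph{tempered at scale} $\ell$ if $G(x)\lesssim\jap{(x-y)/\ell}^CG(y)$.

Let $1=\sum_{k\ge0}\vartheta_k$ be a radial Littlewood--Paley partition of unity, and put $\Delta_k=\vartheta_k(D)$. Let $\tilde\vartheta_k$ be slightly wider cut-offs equal to one on the support of $\vartheta_k$. We use the following standard facts \cite{G,St,T}.
\begin{itemize}
\item $X^p=F^0_{p,2}$ for $p<\infty$, and $\|\Delta_kf\|_\infty\lesssim\|f\|_\bmo$.
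\item The $X^p$ and $L^p$ norms are equivalent for functions with spectrum in a dyadic annulus or a fixed ball.
\item Functions in $C^\infty_b$ are pointwise multipliers of $X^p$.
\item For $p\ge1$, the $X^p$ norm is equivalent to the supremum of the pairings with Schwartz functions in the unit ball of $X^{p'}$.
\end{itemize}

Write $\LL^p=L^p(\ell^2)$ for $p<\infty$, and $\LL^\infty=L^\infty(\ell^\infty)$. Fix a bounded set $\mathcal C\subset C_b^\infty$ containing $1$, and a large number $M_0$. Define
\[
f_k^*(x)=\sup_{c\in\mathcal C}\sup_y\jap{2^ky}^{-M_0}|\Delta_k(cf)(x-y)|.
\]
This function is tempered at scale $2^{-k}$. The kernel of $\Delta_k\,c\,\tilde\vartheta_l(D)$ is $O(2^{-M|k-l|}2^{ln}\jap{2^l(x-y)}^{-M})$. Hence Peetre's maximal inequality \cite{T} gives
\begin{equation}\label{peetre}
\|(f_k^*)_k\|_{\LL^p}\lesssim\|f\|_{X^p}.
\end{equation}
In particular $(\|f_k^*\|_p)_k\in\ell^p$ when $p\ge2$.

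Let $w_\ell(x)=\ell^{-n}\jap{x/\ell}^{-n-s}$ and $A_{\ell,r}g=(w_\ell*|g|^r)^{1/r}$. This function is tempered at scale $\ell$, and $\|A_{\ell,r}g\|_p\lesssim\|g\|_p$ for $p\ge r$. For arbitrary scales $\ell_k$,
\begin{equation}\label{FS}
\|(A_{\ell_k,r}g_k)_k\|_{\LL^p}\lesssim\|(g_k)_k\|_{\LL^p},\qquad1\le r\le2,\quad r<p\le\infty.
\end{equation}
The case $p=\infty$ is trivial, and for $r<2$ this is the Fefferman--Stein inequality. For $r=2$, pair $\sum w_{\ell_k}*|g_k|^2$ with a function in $L^{(p/2)'}$ and use the Hardy--Littlewood theorem.

We write $h_{\lambda,\omega,\varrho}(x)=e^{i\lambda\omega\cdot x}h(\lambda x/\varrho)$ and $h_{\lambda,\omega}=h_{\lambda,\omega,1}$.

\begin{lem}\label{packet}
Let $\phi$ be a homogeneous phase of degree $s$, and let $\omega$ lie in a compact subset of $\{\xi\ne0:\det\nabla^2\phi(\xi)\ne0\}$. Let $\widehat h$ lie in a bounded subset of $C_c^\infty(B(0,c))$, with $c$ small. For $\lambda\ge1$ and $1\le\varrho\le\lambda^{s/2}$, put
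\[
\tau=\lambda^s/\varrho^2,\qquad\ell=\lambda^{s-1}/\varrho,\qquad z=(x+\nabla\phi(\lambda\omega))/\ell.
\]
Then $|e^{i\phi(D)}h_{\lambda,\omega,\varrho}(x)|$ is $O(\tau^{-n/2}\jap z^{-M})$, and it is $O((\tau|z|)^{-M})$ for $|z|\ge Cc$. In particular,
\[
\|e^{\pm i\phi(D)}h_{\lambda,\omega}\|_{1/a}\lesssim\lambda^{-n\kappa(a)}.
\]
\end{lem}

\begin{proof}
Up to a constant, the modulus equals $|\int e^{i\tau(z\cdot\eta+\psi(\eta))}\widehat h(\eta)\,d\eta|$, where
\[
\psi(\eta)=\varrho^2\big[\phi(\omega+\eta/\varrho)-\phi(\omega)-\nabla\phi(\omega)\cdot\eta/\varrho\big].
\]
These functions are uniformly smooth and non-degenerate, and $|\nabla\psi|\le Cc/2$. Stationary phase and integration by parts give the bounds.
\end{proof}

\section{Sharpness of the conditions}\label{s:sharp}

Fix $h\ge0$ with $h(0)=1$ and $\widehat h\in C_c^\infty(B(0,c))$, where $c$ is small. Let $H=h^N$. Take $\chi\in C_c^\infty(0,\infty)$ equal to one on a large interval $[1/C,C]$. Let $\Gamma$ be a geometric sequence of large powers of two, so sparse that the functions $\chi(\cdot/\lambda)$, $\lambda\in\Gamma$, have disjoint supports. Unless stated otherwise, $\lambda\in\Gamma$ is large, the $\omega_j$ are fixed non-zero vectors, and
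\[
\sigma(\Xi)=\sum_{\lambda\in\Gamma}\lambda^m\chi(|\Xi|/\lambda)\in S^m(n,N).
\]

\subsection{General phases}
For (i) and (ii), use instead an amplitude in $C_c^\infty(\R^{nN})$ equal to one on a large ball. With vanishing phases, test on $f_j=\sum_{\nu=1}^Kh(\cdot-\nu y)$ and let $|y|\to\infty$. This gives $K^{1/p_0}\lesssim K^{\sum_{j\geq1}1/p_j}$, which is (i).

Next let $f_j=h$ and $\varphi_j=0$ for $j\ge1$. Let $\varphi_0$ be homogeneous of degree $s$ and not a polynomial. The output is $G=e^{i\varphi_0(D)}H$. The Fourier transform of $t^{n+s}(G-H)(t\,\cdot)$ is $t^s(e^{it^{-s}\varphi_0(\xi)}-1)\widehat H(\xi/t)$. Its derivatives are $O(|\xi|^{s-|\alpha|})$ uniformly in $t$, and it tends to $i\widehat H(0)\varphi_0$ as $t\to\infty$. A dyadic decomposition and dominated convergence give
\[
t^{n+s}G(tx)\to i\widehat H(0)\,\mathcal F^{-1}\varphi_0(x)\quad\text{uniformly on }|x|=1.
\]
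The limit is not identically zero, because $\varphi_0$ is not a polynomial. So $|G(x)|\gtrsim|x|^{-n-s}$ for large $x$ in an open cone, and (ii) follows.

For (iii), let $\varphi_j=0$ if $a_j\ge\frac12$, and otherwise let
\[
\varphi_j(\xi)=\sum_{\lambda\in\Gamma}\lambda^{s-2}|\xi|^2\chi(|\xi|/\lambda).
\]
These are smooth phases of order $s$. Take $f_j=e^{-i\varphi_j(D)}h_{\lambda,\omega_j}$. If $a_j<\frac12$, the dispersive estimate for the Schr\"odinger equation gives $\|f_j\|_\infty\lesssim\lambda^{-sn/2}$, while $\|f_j\|_2\approx\lambda^{-n/2}$. In all cases, therefore, $\|f_j\|_{X^{p_j}}\lesssim\lambda^{-n\gamma_j}$. Boundedness implies
\begin{equation}\label{test}
\lambda^m\|G_\lambda\|_{X^{p_0}}\lesssim\lambda^{-n\sum_{j\ge1}\gamma_j},\qquad G_\lambda=e^{i\varphi_0(D)}H_{\lambda,\omega},\quad\omega=\omega_1+\dots+\omega_N.
\end{equation}

First choose $\omega\ne0$. Then $\|G_\lambda\|_{X^{p_0}}\gtrsim\lambda^{n(\gamma_0-1)}$. This is scaling when $p_0\ge2$, and follows from $\|G_\lambda\|_2^2\le\|G_\lambda\|_{p_0}^{p_0}\|G_\lambda\|_\infty^{2-p_0}$ when $p_0<2$. Next choose $\omega=0$. Then $\|\Delta_0G_\lambda\|_{p_0}\gtrsim\lambda^{-n}$. Together these two tests give $m\le m_*$.

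Finally suppose that $\gamma_0=0$ and $m=m_*$. With $\omega=0$, \eqref{test} says that $\lambda^nG_\lambda$ is bounded in $h^{p_0}$. By Fatou's lemma, $G=\mathcal F^{-1}e^{i\varphi_0}$ belongs to $h^{p_0}$. For $2^k\in\Gamma$ we have $\|\Delta_kG\|_2\approx2^{kn/2}$ and $\|\Delta_kG\|_\infty\lesssim2^{kn(1-s/2)}$. Integration by parts shows that the $L^2$ mass of $\Delta_kG$ outside an annulus $\Omega_k=\{|x|\approx2^{k(s-1)}\}$ tends to zero. Hence $\|\Delta_kG\|_{L^{p_0}(\Omega_k)}\gtrsim2^{kn\gamma_0}=1$ for large $k$. Since $s<1$, the $\Omega_k$ have bounded overlap. This contradicts $G\in h^{p_0}$.

\subsection{Non-degenerate phases}
Assume the hypotheses of Theorem \ref{B}, and put
\[
\mu=\frac{s(N-1)}2=\sum_{j=0}^N\kappa_j-1.
\]
We prescribe $u_j=e^{i\phi_j(D)}f_j$ for $0\le j\le N$. If the largest frequency of the $u_j$ is of size $\lambda$, then
\[
\int T_\sigma^\Phi(f_1,\dots,f_N)f_0=\lambda^m\int\prod_{j=0}^Nu_j.
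\]
Boundedness means that the left-hand side is $O(\prod\|f_j\|_{X^{q_j}})$. All indices play the same role, so we relabel them to have $\iota=0$.

\subsubsection*{Focusing at a point}
Take $u_j=h_{\lambda,\omega_j}$ with $\sum_{j=0}^N\omega_j=0$. Lemma \ref{packet} gives $\lambda^{m-n}\lesssim\lambda^{-n\sum\kappa_j}$, that is, $m\le-n\mu$.

In the next two examples we superpose $K$ values of $\lambda$. For the indices $j$ that vary, we use $\sum_\lambda\epsilon_{j,\lambda}\lambda^{n\kappa_j}f_{j,\lambda}$. The signs are random, subject only to $\prod_j\epsilon_{j,\lambda}=1$ for each $\lambda$. Taking expectations removes all terms that mix different values of $\lambda$.

Suppose that $f_{j,\lambda}$ is a translate of $e^{-i\phi_j(D)}h_{\lambda,\omega_j}$ whose centre, in the sense of Lemma \ref{packet}, is $\lambda^{s-1}v_j$ with $v_j\ne0$. For small $c$ the balls $B(\lambda^{s-1}v_j,Cc\lambda^{s-1})$ have bounded overlap, and the tails outside them are summable in $\lambda$. Hence
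\begin{equation}\label{super}
\Big\|\sum_\lambda\epsilon_{j,\lambda}\lambda^{n\kappa_j}f_{j,\lambda}\Big\|_{q_j}\lesssim K^{a_j}.
\end{equation}

\subsubsection*{One fixed low frequency}
Let $u_0=h_{1,\omega_0}$ be fixed. For $j\ge1$ let $u_j=h_{\lambda,\omega_j}$, with $\sum_{j\ge1}\omega_j=0$. Here $v_j=\nabla\phi_j(\omega_j)=\nabla^2\phi_j(\omega_j)\omega_j/(s-1)\ne0$. Also $\lambda^n\int\prod u_j\to\int H>0$. Boundedness for $m=-n\mu+n\kappa_0$ would give $K\lesssim K^{1-a_0}$, which is false. So $m<-n\mu-n\delta$ is necessary when $s>1$.

\subsubsection*{The case $a_0=1$}
Choose the $\omega_j$ with $\sum_{j=0}^N\omega_j=0$ and $v_j:=\nabla\phi_j(\omega_j)-\nabla\phi_0(\omega_0)\ne0$ for $j\ge1$. A generic choice works because $N\ge2$. Take $K$ consecutive elements of $\Gamma$, let $\ell$ be the least of the numbers $\lambda^{s-1}$, and put $\varrho_\lambda=\lambda^{s-1}/\ell$. If these elements are large enough, then $\varrho_\lambda\le\lambda^{s/2}$. Set
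\[
u_0=h_{\lambda,\omega_0,\varrho_\lambda}\big(\cdot+\nabla\phi_0(\lambda\omega_0)\big),\qquad u_j=h_{\lambda,\omega_j}\big(\cdot+\nabla\phi_0(\lambda\omega_0)\big)\quad(j\ge1).
\]
Then $\int\prod u_j\gtrsim\lambda^{-n}$. By Lemma \ref{packet}, $\lambda^{n\kappa_0}|f_{0,\lambda}|\lesssim\ell^{-n}\jap{x/\ell}^{-M}$. The Littlewood--Paley pieces obey the same bound, since $\lambda\ell\ge1$. So the superposition of these functions has $h^1$ norm $O(K^{1/2})$. The other superpositions are bounded, by \eqref{super}. Boundedness for $m=-n\mu$ would give $K\lesssim K^{1/2}$. Thus $m<-n\mu$ is necessary.

\subsubsection*{A non-resonant index when $s<1$}
Let $\psi(\xi)=\phi_0(\xi)+\phi_i(-\xi)\not\equiv0$. We claim that $\det\nabla^2\psi(\omega)\ne0$ for some $\omega$. We use the lemma of Hartman and Nirenberg \cite[Lemma 2]{HN}. It says that if the Hessian of a smooth function on an open set $\Omega$ attains its maximal rank $d<n$ at $\xi$, then for some affine $(n-d)$-plane $\Pi$ through $\xi$ the gradient is constant on the component of $\Pi\cap\Omega$ containing $\xi$. For $\Omega=\R^n\setminus0$ this component is unbounded, and $\nabla\psi\to0$ at infinity. So if the claim failed, $\nabla\psi$ would vanish on the open set of maximal rank. That forces $d=0$ and $\psi\equiv0$, a contradiction.

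Now take $f_0=h_{\lambda,\omega}$ and $u_i=\overline{u_0}$. Then $\overline{f_i}=e^{i\psi(D)}f_0$, so $\|f_i\|_{q_i}\lesssim\lambda^{-n\kappa_i}$. For $j\ne0,i$ take $u_j=h_{\lambda',\omega_j}$ with $\lambda'=c'\lambda^{1-s}$. The product of these functions is $1+O(\lambda'|x|)$, and $\int|x||u_0|^2\lesssim\lambda^{s-1-n}$ by Lemma \ref{packet}. For small $c'$ we get $|\int\prod u_j|\gtrsim\lambda^{-n}$. With $\Sigma=\sum_{j\ne0,i}\kappa_j$, it follows that
\[
m\le n-n\big(a_0+\kappa_i+(1-s)\Sigma\big)=-n\mu-ns\big(a_0-\tfrac12-\Sigma\big).
\]
These four examples prove necessity in Theorem \ref{B}.

\section{Local estimates for linear oscillatory integrals}\label{s:lin}

Let $L_k=2^{\lfloor sk\rfloor-k}$, and let $\Q_k$ be the family of dyadic cubes of side $L_k$. Define
\[
\|g\|_{p,q;k}=\big\|(\|g\|_{L^q(Q)})_{Q\in\Q_k}\big\|_{\ell^p}.
\]
Comparing the $\ell^p$ and $\ell^q$ norms over the subcubes of a cube gives, for all $k$ and $l$,
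\begin{equation}\label{scale}
\|g\|_{p,q;k}\le\max\big\{1,(L_k/L_l)^{n(1/q-1/p)}\big\}\|g\|_{p,q;l}.
\end{equation}
Call $P\in(0,\infty]$ \emph{admissible} if $P>n/(n+s)$, or if the phases are smooth at the origin. For a phase $\varphi$ of order $s$, put $E_k=e^{i\varphi(D)}\tilde\vartheta_k(D)$.

\begin{lem}\label{local}
Let $1\le r\le q\le\infty$, and suppose that $\|E_k\|_{L^r\to L^q}\lesssim2^{k\alpha}$ for all $k$. For every cube $Q$ of side $\ell\gtrsim L_k$,
\[
\|E_kg\|_{L^q(Q)}\lesssim2^{k\alpha}\sum_{z\in\Z^n}\jap z^{-n-s}\|g\|_{L^r(Q+\ell z)}.
\]
Moreover $\|E_kg\|_{P,q;k}\lesssim2^{k\alpha}\|g\|_{P,r;k}$ for admissible $P$. The same holds for $e^{i\varphi(D)}\Delta_k$.
\end{lem}

\begin{proof}
Let $K_k$ be the kernel of $E_k$. For $k\ge1$ and $|x|\ge CL_k$, integration by parts gives $|K_k(x)|\lesssim2^{kn}(2^k|x|)^{-M}$. The derivatives of order $\nu$ of $(e^{i\varphi}-1)\tilde\vartheta_0$ are $O(|\xi|^{s-\nu})$. A dyadic decomposition therefore gives
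\[
|K_0(x)|\lesssim\sum_{j\ge0}2^{-j(n+s)}\jap{2^{-j}x}^{-M}\lesssim\jap x^{-n-s}.
\]
Split $g$ over the cubes $Q+\ell z$. Use the assumed norm bound for $|z|\le C$, and the kernel bounds with Young's inequality for $|z|>C$. Since $2^k\ell\gtrsim2^{ks}$, the tails absorb any power of $2^k$. This proves the first assertion. The second follows because $(\jap z^{-n-s})_z\in\ell^{\min(1,P)}$ when $P>n/(n+s)$. For smooth phases, $n+s$ can be replaced by $M$.
\end{proof}

By the Plancherel and Bernstein inequalities, we can always take $\alpha=n(1/r-1/q)$ when $r\le2\le q$.

\begin{lem}\label{jaw}
If $0<p<r<\infty$, then
\[
\sum_{k\ge0}\Big(2^{-kn(1/p-1/r)}\|f_k^*\|_{p,r;k}\Big)^p\lesssim\|f\|_{X^p}^p.
\]
\end{lem}

\begin{proof}
Let $F=\sup_kf_k^*$. For a dyadic cube $I$ of side $\ell(I)=2^{-k}$, put $t_I=\inf_If_k^*$. The sum is comparable to
\[
\sum_k2^{-kn}\sum_{Q\in\Q_k}\Big(\sum_{I\subset Q,\ \ell(I)=2^{-k}}t_I^r\Big)^{p/r}.
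\]
If $2^\nu<t_I\le2^{\nu+1}$, then $I$ lies in a maximal dyadic cube $J$ of $\{F>2^\nu\}$. Group the cubes $I$ according to $(\nu,J)$, and use the subadditivity of $t\mapsto t^{p/r}$. For $2^{-k}\le\ell(J)$, each non-empty $Q\cap J$ contains $(2^k\min(\ell(J),L_k))^n$ cubes $I$. So the sum is at most a constant times
\[
\sum_\nu2^{\nu p}\sum_J|J|\sum_{k\ge0,\ 2^k\ell(J)\ge1}\big(2^k\min(\ell(J),L_k)\big)^{-n(1-p/r)}.
\]
The inner sum is $O(1)$, because $2^kL_k\approx2^{ks}$. What remains is $O(\|F\|_p^p)$, and \eqref{peetre} applies.
\end{proof}

We call $u$ an \emph{$l$-wave of $f$} if $u=E_lg$ for some $g$ with $|g|\le f_l^*$.

\begin{lem}\label{wave}
Let $f\in X^p$, $0<p\le\infty$, let $P\ge p$ be admissible, and put $\gamma=\gamma(1/p)$. There is a sequence with $\|(e_l)\|_{\ell^p}\lesssim\|f\|_{X^p}$ such that every $l$-wave $u$ of $f$ satisfies
\[
\|u\|_{P,2;l}\lesssim2^{ln(\gamma-1/2)}e_l,\qquad\|u\|_{P,\infty;k}\lesssim2^{kn\gamma}2^{-\eps(k-l)}e_l\quad(k\ge l).
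\]
\end{lem}

\begin{proof}
Put $e_l=2^{-ln(\gamma-1/2)}\|f_l^*\|_{p,2;l}$. For $p<2$, its $\ell^p$ norm is controlled by Lemma \ref{jaw}. For $p\ge2$, H\"older's inequality gives $e_l\lesssim\|f_l^*\|_p$. Lemma \ref{local} and the inclusion $\ell^p\subset\ell^P$ now give the first estimate, and the second for $k=l$. By \eqref{scale}, passing to $k>l$ costs at most $C2^{(k-l)n(1-s)_+/p}$. It remains to note that $\gamma-(1-s)_+/p\ge\frac12\min(1,s)$.
\end{proof}

Under the hypotheses of Theorem \ref{B}, stationary phase gives $\|K_l\|_\infty\lesssim2^{ln(1-s/2)}$. By interpolation with $L^2$ and Bernstein's inequality, we may take $\alpha=n(\kappa(1/r)-1/q)$ for $1\le r\le2$ and $q\ge r'$. For these exponents, every $l$-wave satisfies
\begin{equation}\label{disp}
\|u\|_{L^q(Q)}\lesssim2^{ln(\kappa(1/r)-1/q)}\ell^{n/r}\inf_QA_{\ell,r}f_l^*,\qquad\ell=\ell(Q)\gtrsim L_l.
\end{equation}

\section{Decomposition into frequency blocks}\label{s:dec}

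We separate variables by the method of Coifman and Meyer \cite{CM}. On the region $\jap\Xi\approx2^k$, a Fourier series expansion gives
\[
\sigma(x,\Xi)=2^{km}\sum_{\nu\in\Z^{nN}}\jap\nu^{-M}c_{k,\nu}(x)\,e^{i2^{-k}\nu\cdot\Xi/C},
\]
where the $c_{k,\nu}$ lie in a bounded set $\mathcal C\subset C_b^\infty$. Insert $\vartheta_{k_j}(\xi_j)$ for $j\ge1$ and $\vartheta_{k_0}(\xi_1+\dots+\xi_N)$. We call $(k_0,\dots,k_N)$ a \emph{block}, and write $k=\max_jk_j$. An index $j$ is \emph{top} if $k_j\ge k-C$. For $C$ large, a block contributes only if at least two of its indices are top.

The exponential translates $\Delta_{k_j}f_j$ by $O(2^{-k_j}|\nu|)$, and the translate is bounded by $C\jap\nu^{M_0}f^*_{j,k_j}$. Since $M$ is arbitrary, it suffices to estimate
\begin{equation}\label{model}
\sum_{\rm blocks}2^{km}c_k(x)\,e^{i\varphi_0(D)}\Delta_{k_0}\prod_{j=1}^Nu_j.
\end{equation}
Here $c_k\in\mathcal C$, and $u_j$ is a $k_j$-wave of $f_j$ for the phase $\phi_j$. The waves may depend on the block. For $p_0\ge1$, pairing with $f_0$ reduces the problem to
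\begin{equation}\label{form}
\sum_{\rm blocks}2^{km}\Big|\int\prod_{j=0}^Nu_j\Big|\lesssim\prod_{j=0}^N\|f_j\|_{X^{q_j}},
\end{equation}
where $u_0=e^{i\phi_0(D)}\Delta_{k_0}(c_kf_0)$ is a $k_0$-wave of $f_0$.

\section{Boundedness for general phases}\label{s:A}

Assume (i)--(iii) of Theorem \ref{A}, omitting (ii) if the phases are smooth. Let $(e_{j,l})_l$ be the sequence that Lemma \ref{wave} associates with $f_j$.

\subsection{Banach targets}
Let $p_0\ge1$, so that $\gamma_0>0$. Put $P_j=\max(q_j,1)$. By (i), both $\sum_{j=0}^N1/q_j$ and $\sum_{j=0}^N1/P_j$ are at least one. Apply H\"older's inequality with the norms $\|u_j\|_{P_j,2;k}$ for two top indices, and $\|u_j\|_{P_j,\infty;k}$ for the others. Lemma \ref{wave} gives
\[
\Big|\int\prod_{j=0}^Nu_j\Big|\lesssim2^{-km_*}\prod_{j=0}^N2^{-\eps(k-k_j)}e_{j,k_j}.
\]
Fix the differences $k-k_j$ and sum over $k$ by H\"older's inequality. Then sum the geometric series in the differences. This proves \eqref{form}.

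\subsection{Quasi-Banach targets}
Let $p_0<1$. For $j\ge1$ put $P_j=\max(p_j,p_0)$. These exponents are admissible, and $\sum1/P_j\ge1/p_0$. For a given block write
\[
F=\prod_{j=1}^Nu_j,\qquad G=e^{i\varphi_0(D)}\Delta_{k_0}F,\qquad\mathcal E=2^{kn(\sum_{j\ge1}\gamma_j-1)}\prod_{j=1}^N2^{-\eps(k-k_j)}e_{j,k_j}.
\]
Since $\gamma_0-\frac12=(s-1)(\frac1{p_0}-\frac12)$, H\"older's inequality on cubes and Lemma \ref{local} give
\begin{align*}
\|G\|_{p_0}&\lesssim2^{k_0n(\gamma_0-1/2)}\|G\|_{p_0,2;k_0}\\
&\lesssim2^{k_0n\gamma_0}\min\big\{2^{-k_0n/2}\|F\|_{p_0,2;k_0},\ \|F\|_{p_0,1;k_0}\big\}.
\end{align*}

At least one input is top, so Lemma \ref{wave} gives $\|F\|_{p_0,2;k}\lesssim2^{kn/2}\mathcal E$. We use this bound if $0$ is top. Otherwise two inputs are top, and $\|F\|_{p_0,1;k}\lesssim\mathcal E$. By \eqref{scale}, changing $k$ to $k_0$ in this last norm costs $C2^{(k-k_0)n(s-1)_+(1/p_0-1)}$. Since $\gamma_0-(s-1)(1/p_0-1)=s/2$, in both cases
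\[
\|G\|_{h^{p_0}}\lesssim\mathcal E\cdot\begin{cases}2^{k_0n\gamma_0},&s\le1,\\2^{kn\gamma_0}2^{-(k-k_0)sn/2},&s>1.\end{cases}
\]
Note that $\gamma_0>0$ when $s\ge1$. The $\ell^{p_0}$ norm of the last factor over $0\le k_0\le k$ is $O(2^{kn(\gamma_0)_+})$ if $\gamma_0\ne0$. It is $O((k+1)^{1/p_0})$ if $\gamma_0=0$, and in that case $m<m_*$. By the $p_0$-triangle inequality, the $p_0$-th power of the $h^{p_0}$ norm of \eqref{model} is therefore at most a constant times
\[
\sum_k\sum_{k_1,\dots,k_N\le k}\ \prod_{j=1}^N\big(2^{-\eps(k-k_j)}e_{j,k_j}\big)^{p_0}\lesssim\prod_{j=1}^N\|f_j\|_{X^{p_j}}^{p_0}.
\]
The last step uses (i). This completes the proof of Theorem \ref{A}. \qed

\section{Boundedness for non-degenerate phases}\label{s:B}

We prove \eqref{form} under the hypotheses of Theorem \ref{B}. By symmetry assume $\iota=0$. If $a_0\le\frac12$, then $\delta<0$ and $m_\Phi=m_*$, so Theorem \ref{A} applies. Hence let $a_0=\frac12+b$ with $0<b\le\frac12$. Then $a_j\le\frac12-b$ for all $j\ge1$. Normalise $\|f_j\|_{X^{q_j}}=1$, and for each block put
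\[
g_j=f_{j,k_j}^*,\qquad\Lambda=2^{-kn\mu}\Big|\int\prod_{j=0}^Nu_j\Big|.
\]

We sum in two ways. There are $O((k+1)^N)$ blocks for each $k$, so the bound $\Lambda\lesssim2^{kn\delta_+}$ suffices when $m<m_\Phi$. If $b<\frac12$, at least two of the $q_j$ are finite, and therefore
\begin{equation}\label{holder}
\sum_k\int\prod_jG_{j,k}\le\prod_j\|(G_{j,k})_k\|_{\LL^{q_j}}.
\end{equation}
We apply \eqref{holder} with the differences $k-k_j$ fixed, together with \eqref{peetre} and \eqref{FS}. Throughout this section $1/r=\frac12+\beta$, where $\beta\in(0,\frac12]$ is equal or close to $b$.

\subsection{Blocks controlled by H\"older's inequality}
Let $r_0=r$, and $r_j=2$ for $j\ge1$. Choose $t_j\ge r_j'$ with $\sum1/t_j=1$. If $s<1$, we require $t_j=\infty$ unless $j$ is top. For $Q\in\Q_k$, apply \eqref{disp} to a cube of side $\ell_j=\max(L_k,L_{k_j})$ containing $Q$. Since $\kappa(a)+(s-1)a=s/2$, we obtain
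\[
|Q|^{-1/t_j}\|u_j\|_{L^{t_j}(Q)}\lesssim2^{ksn(1/2-1/t_j)}2^{-(k-k_j)n\eta_j}\inf_QA_{\ell_j,r_j}g_j.
\]
Here $\eta_j=\kappa(1/r_j)-1/t_j$ if $s>1$, and $\eta_j=s/2$ if $s<1$. For a top index the value of $\eta_j$ is irrelevant. It follows that
\begin{equation}\label{pt}
\Lambda\lesssim\int\prod_{j=0}^N2^{-(k-k_j)n\eta_j}A_{\ell_j,r_j}g_j.
\end{equation}
We use this in two cases.

\emph{Case I: two of the indices $1,\dots,N$ are top.} Take $t_j=2$ for these and $t_j=\infty$ for the rest. Among the rest, $\eta_j>0$, except possibly for $\eta_0=\kappa(1/r)$ when $s>1$.

\emph{Case II: $s>1$, and $0$ and some $i\geq1$ are top.} Take $t_0=r'$, $t_i=2$, one further $t_j=1/\beta$, and the rest infinite. Then $\eta_j\ge\frac12-\beta$ for $j\ne0,i$.

With $\beta=b$, \eqref{pt} gives $\Lambda\lesssim2^{kn\delta_+}$ if $s>1$, and $\Lambda\lesssim1$ if $s<1$. Now suppose that $b<\frac12$, and that $s<1$ or $\delta<0$. For $\beta$ slightly larger than $b$ we have $r<q_0$, and all the relevant $\eta_j$ are positive. Then \eqref{holder} gives $\sum\Lambda\lesssim1$. This proves the theorem for $s>1$, and disposes of Case I for $s<1$.

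\subsection{The remaining blocks for $s<1$}
Fix $i\ge1$, and consider only blocks in which $0$ and $i$ are top. We may assume that $k$ is large, since Section \ref{s:A} bounds any finite number of blocks. Put
\[
J=\{1,\dots,N\}\setminus\{i\},\qquad\frac1{q_V}=\sum_{j\in J}a_j<\frac12,\qquad\Sigma=\sum_{j\in J}\kappa_j=\mu+\frac{1-s}{q_V}.
\]
By the definition of $\delta$, the following proposition completes the proof of Theorem \ref{B}.

\begin{prop}\label{last}
{\rm(a)} If $b>\Sigma$, then $\sum2^{-ksn(b-\Sigma)}\Lambda\lesssim1$.

{\rm(b)} If $b\le\Sigma$ or $i$ is resonant, then $\Lambda\lesssim1$. If in addition $b<\frac12$, then $\sum\Lambda\lesssim1$.
\end{prop}

Let $V=\prod_{j\in J}u_j$ and $l_*=\max_{j\in J}k_j$. Define
\[
l=\max(l_*,k-\lfloor sk\rfloor),\qquad\rho=2^{k-l},\qquad R=2^{\lfloor sk\rfloor},\qquad d=\sum_{j\in J}(l-k_j).
\]
Then $1\le\rho\le R$ and $2^{-l}\le L_k$, and $V$ has spectrum in $\{|\xi|\lesssim2^l\}$. For a large fixed $M_1$, put
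\[
\V(x)=2^{-kn\mu}2^{ln/2}\big\|\jap{(\cdot-x)/L_k}^{-M_1}V\big\|_2.
\]
This function is tempered at scale $L_k$.

\begin{lem}\label{V}
We have $\|\V\|_{q_V}\lesssim\rho^{-n\Sigma}2^{-\eps d}\prod_{j\in J}\|g_j\|_{q_j}$. If $\rho$ and all the differences $k-k_j$ are fixed and $k$ varies, then $\|\V\|_{\LL^{q_V}}\lesssim_\eta\rho^{\eta-n\Sigma}2^{-\eps d}$ for every $\eta>0$.
\end{lem}

\begin{proof}
Let $B=\prod_{j\in J}A_{L_{k_j},2}g_j$ and $B_0=\rho^{-n\mu}2^{-dsn/2}B$. Both are tempered at scale $L_{l_*}\ge L_k$. For $Q\in\Q_{l_*}$, \eqref{disp} gives
\[
\|V\|_{L^\infty(Q)}+2^{l_*n/2}\|V\|_{L^2(Q)}\lesssim2^{kn\mu}\inf_QB_0.
\]
For the second term we put a factor with $k_j=l_*$ in $L^2$ and the others in $L^\infty$. It follows that $\V\lesssim B_0$: use the $L^2$ bound if $l=l_*$, and the $L^\infty$ bound if $2^lL_k=1$. Fubini's theorem and the $L^2$ bound also give
\[
\frac1{|Q|}\int_Q\V^2\lesssim\Big(\frac{2^lL_k}{2^{l_*}L_{l_*}}\Big)^n\inf_QB_0^2\lesssim(\rho^{s-1}2^{sd})^n\inf_QB_0^2.
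\]
Hence, for $2<P\le\infty$,
\[
|Q|^{-1/P}\|\V\|_{L^P(Q)}\lesssim C_P\inf_QB,\qquad C_P=\rho^{-n(\mu+(1-s)/P)}2^{-dsn(1/2-1/P)}.
\]
The choice $P=q_V$ proves the first claim, and also the second if $q_V=\infty$.

If $q_V<\infty$, take $P$ slightly larger than $q_V$. For any $G\geq0$ we have $\int\V G\lesssim C_P\int B\,(\mathcal M(G^{P'}))^{1/P'}$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. Since $\|B\|_{\LL^{q_V}}\lesssim1$ and $P'<q_V'<2$, duality and the Fefferman--Stein inequality finish the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{last}]
\emph{Step 1: a general bound.} Abbreviate $A_r=A_{L_k,r}$. Let $F=\vartheta_0(2^{-l-C}D)(u_0u_i)$, so that $\int u_0u_iV=\int FV$. Put $1/t=1-\beta=1/r'+1/2$. For $Q\in\Q_k$, \eqref{disp} gives $\|u_0u_i\|_{L^t(Q)}\lesssim2^{kn\beta}\int_QA_rg_0\,A_2g_i$. Since $2^{-l}\le L_k$, Young's inequality and temperedness yield
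\begin{equation}\label{F}
2^{-ln/2}\|F\|_{L^2(Q)}+2^{-ln\beta}\|F\|_{L^t(Q)}\lesssim\rho^{n\beta}\int_QA_rg_0\,A_2g_i.
\end{equation}
Let $z_Q$ be a maximum point of $|F|$ on $\overline Q$. Then
\begin{equation}\label{I}
\Lambda\lesssim\sum_{Q\in\Q_k}\V(z_Q)\,2^{-ln/2}\|F\|_{L^2(Q)}\lesssim\mathbf I:=\rho^{n\beta}\int A_rg_0\,A_2g_i\,\V.
\end{equation}

For $\beta=b$, Lemma \ref{V} gives $\Lambda\lesssim\rho^{n(b-\Sigma)}$. For $\beta>b$, we combine that lemma with \eqref{holder} for the exponents $q_0,q_i,q_V$, and then sum over the differences $l-k_j$. The result is
\begin{equation}\label{up}
\sum_{\rho\ \rm fixed}\mathbf I\lesssim\rho^{n(\beta-\Sigma)+\eta}.
\end{equation}

Now take $\beta<b$, so close to $b$ that $(n+s)q_0/r>n$. Subadditivity and Lemma \ref{jaw} give
\[
\|A_rg_0\|_{q_0}\lesssim L_k^{n(b-\beta)}\|g_0\|_{q_0,r;k}\lesssim R^{n(b-\beta)}e_{k_0},\qquad\|e\|_{\ell^{q_0}}\lesssim1.
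\]
Thus $\mathbf I\lesssim\rho^{n(\beta-\Sigma)}R^{n(b-\beta)}2^{-\eps d}e_{k_0}\prod_{j\ge1}\|g_j\|_{q_j}$. If $R/\rho$ is fixed, then $l=k-\lfloor sk\rfloor+\log_2(R/\rho)$ takes each value for $O(1)$ values of $k$. So we may fix the $l-k_j$, apply H\"older's inequality in $k$, and then sum over the $l-k_j$. This gives
\begin{equation}\label{down}
\sum_{R/\rho\ \rm fixed}R^{-n(b-\Sigma)}\,\mathbf I\lesssim(R/\rho)^{n(\Sigma-\beta)}.
\end{equation}

Part (a) follows from \eqref{down} with $\Sigma<\beta<b$. If $b\le\Sigma$, we have shown $\Lambda\lesssim1$. If $b<\min(\Sigma,\frac12)$, then \eqref{up} gives $\sum\Lambda\lesssim1$. It remains to treat resonant $i$, and the sum when $b=\Sigma<\frac12$.

\smallskip
\emph{Step 2: $i$ is resonant.} The two propagations now almost cancel, as in Egorov's theorem. Put $\ell=L_k/\rho\ge2^{-k}$. Let $K^{(0)}$ and $K^{(i)}$ be the kernels of the operators that produce $u_0$ and $u_i$. Then $|\int u_0u_iV|\le\iint|\mathcal K(y,x)|g_0(y)g_i(x)\,dx\,dy$, where
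\begin{align*}
\mathcal K(y,x)&=\int K^{(0)}(z-y)K^{(i)}(z-x)V(z)\,dz\\
&=\iint e^{i(x-y)\cdot\xi+ix\cdot\zeta}\,e^{i(\phi_0(\xi)-\phi_0(\xi+\zeta))}\,\mathfrak b(\xi,\zeta)\widehat V(\zeta)\,d\xi\,d\zeta.
\end{align*}
Here $\mathfrak b$ is supported where $|\xi|\approx|\xi+\zeta|\approx2^k$ and $|\zeta|\lesssim2^l$. It is uniformly smooth in the variables $(2^{-k}\xi,2^{-l}\zeta)$.

On this support, $\ell^{-1}(\nabla\phi_0(\xi)-\nabla\phi_0(\xi+\zeta))$ is bounded and uniformly smooth in the same variables. This is immediate for bounded $\rho$, and follows from the mean value theorem for large $\rho$. Integration by parts in $\xi$ therefore shows that $((x-y)/\ell)^\alpha\mathcal K$ has the same form as $\mathcal K$, with another amplitude of the same kind.

Expand that amplitude in a Fourier series, keeping slightly wider cut-offs in $\xi$ and $\xi+\zeta$. We obtain a rapidly convergent sum over $\nu$ of kernels of the first form above, in which $K^{(0)}$ and $V$ are translated by $O(L_k|\nu|)$. We have $|K^{(0)}(z)|\lesssim2^{kn(1-s/2)}\jap{z/L_k}^{-M}$ and $2^{kn(1-s/2)}2^{-ln/2}\approx\ell^{-n/2}$. Plancherel's theorem in $x$ then gives
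\[
\big\|\jap{(\cdot-y)/\ell}^M\mathcal K(y,\cdot)\big\|_2\lesssim\ell^{-n/2}2^{kn\mu}\V(y).
\]
By the Cauchy--Schwarz inequality, $\Lambda\lesssim\int g_0\,A_{\ell,2}g_i\,\V$. Since $\Sigma>0$, Lemma \ref{V} and \eqref{holder} give both claims in (b).

\smallskip
\emph{Step 3: $b=\Sigma<\frac12$.} Take $\beta<\frac12$ close to $b$, and define $\theta$ by $(1-\theta)(1-\beta)=\frac12$. Then $\theta$ stays bounded away from zero as $\beta\to b$. Insert $\|F\|_{L^2(Q)}\le\|F\|_{L^t(Q)}^{1-\theta}|F(z_Q)|^\theta$ in \eqref{I}. With \eqref{F}, this gives
\begin{equation}\label{mean}
\Lambda\lesssim\mathbf I^{1-\theta}\,\mathbf{II}^\theta,\qquad\mathbf{II}=\sum_{Q\in\Q_k}\V(z_Q)\,2^{-ln}|F(z_Q)|.
\end{equation}
We show that $\mathbf{II}$ gains a fixed power of $\varrho=\min(\rho,R/\rho)$.

Put $\ell=L_k/\varrho\ge2^{-l}$. Split $u_0$ and $u_i$ smoothly into pieces $u_{0,\nu}$ and $u_{i,\nu'}$ with spectra in small cubes of side $\approx2^k/\varrho$, centred at $\xi_\nu$ and $\xi_{\nu'}$. Since $2^l\le2^k/\varrho$, only pairs with $|\xi_\nu+\xi_{\nu'}|\lesssim2^k/\varrho$ contribute to $F$. We denote these by $\nu\sim\nu'$; each index has $O(1)$ partners. Thus
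\begin{equation}\label{pieces}
2^{-ln}|F(z_Q)|\lesssim\sum_{\nu\sim\nu'}\int\jap{2^l(x-z_Q)}^{-M}|u_{0,\nu}u_{i,\nu'}|\,dx.
\end{equation}
Let $y_{Q,\nu}=z_Q+\nabla\phi_0(\xi_\nu)$ and $y'_{Q,\nu'}=z_Q+\nabla\phi_i(\xi_{\nu'})$. These points lie within $O(L_k)$ of $Q$. The gradients are homogeneous local diffeomorphisms, so a ball of radius $\ell$ contains $O(1)$ of the points, counted with multiplicity.

\emph{Suppose that $\rho^2\le R$}, so that $\varrho=\rho$. Let $W(x)=\ell^{-n}\jap{x/\ell}^{-M}$. Lemma \ref{packet} gives
\[
|u_{0,\nu}(x)|\lesssim2^{kn(1-s/2)}\ell^n\,(W*g_0)(x+\nabla\phi_0(\xi_\nu)),
\]
and likewise for $u_{i,\nu'}$. Insert these bounds in \eqref{pieces}, and use $2^{-l}2^{k(2-s)}\ell\approx1$ and the temperedness of $\V$. After decreasing $M$, we obtain $\mathbf{II}\lesssim\int(\Pi_kg_0)\,g_i\,\V$, where $\Pi_k$ has kernel
\[
\Pi_k(x,y)=\ell^n\sum_Q\sum_{\nu\sim\nu'}W(x-y'_{Q,\nu'})\,W(y-y_{Q,\nu}).
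\]
By the counting property and Schur's test, $\Pi_k$ is uniformly bounded on $L^2$. Moreover
\[
\int\Pi_k\,dx\lesssim1,\qquad\int|\nabla_y\Pi_k|\,dx\lesssim\rho/L_k,\qquad\int|x-y|\,\Pi_k\,dx\lesssim L_k.
\]
With $\rho$ and the differences $k-k_j$ fixed, it follows that
\[
\sum_k\int_{|x-y|>2|v|}|\Pi_k(x,y+v)-\Pi_k(x,y)|\,dx\lesssim\sum_k\min\Big\{1,\frac{\rho|v|}{L_k},\frac{L_k}{|v|}\Big\}\lesssim1+\log\rho.
\]
As for shifted square functions, the vector-valued Calder\'on--Zygmund theorem \cite{St} shows that $(\Pi_k)_k$ has norm $O(1+\log\rho)$ on $\LL^{q_0}$, because $1<q_0<2$. Choose $\beta>b$. Lemma \ref{V}, \eqref{holder} and \eqref{up} give
\[
\sum_{\varrho\ \rm fixed}\mathbf I\lesssim\varrho^{n(\beta-b)+\eta},\qquad\sum_{\varrho\ \rm fixed}\mathbf{II}\lesssim\varrho^{-nb/2}.
\]

\emph{Suppose that $\rho^2>R$}, so that $\varrho=R/\rho$ and $\ell=2^{-l}$. Repeat the proof of Lemma \ref{local} with the tail bound from Lemma \ref{packet}. For every $z$ this gives
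\begin{align*}
\|u_{0,\nu}\|_{L^{r'}(B(z,\ell))}&\lesssim2^{kn(2-s)\beta}\ell^{n/r}A_{\ell,r}g_0(z+\nabla\phi_0(\xi_\nu)),\\
\|u_{i,\nu'}\|_{L^2(B(z,\ell))}&\lesssim\ell^{n/2}A_{\ell,2}g_i(z+\nabla\phi_i(\xi_{\nu'})).
\end{align*}
Since $2^{k(2-s)}\ell^2\approx\rho/\varrho$, \eqref{pieces} yields
\begin{align*}
2^{-ln}|F(z_Q)|&\lesssim(\rho/\varrho)^{n\beta}\ell^n\sum_{\nu\sim\nu'}A_{\ell,r}g_0(y_{Q,\nu})\,A_{\ell,2}g_i(y'_{Q,\nu'})\\
&\lesssim(\rho/\varrho)^{n\beta}\int_QA_rg_0\,A_{r'}g_i.
\end{align*}
The last step uses $A_{\ell,2}\lesssim A_{\ell,r'}$, H\"older's inequality in $\nu$, and the counting property. Thus $\mathbf{II}$ is bounded by $\varrho^{-n\beta}$ times the expression $\mathbf I$ with $A_{r'}$ in place of $A_2$. Choose $\beta<b$. Then $r'\le q_i$, so the proof of \eqref{down} applies to both expressions, and
\[
\sum_{\varrho\ \rm fixed}\mathbf I\lesssim\varrho^{n(b-\beta)},\qquad\sum_{\varrho\ \rm fixed}\mathbf{II}\lesssim\varrho^{n(b-2\beta)}.
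\]

In each of the two ranges, take $|\beta-b|$ and $\eta$ small. Then \eqref{mean} and H\"older's inequality give $\sum_{\varrho\ \rm fixed}\Lambda\lesssim\varrho^{-\eps}$. Summing over dyadic $\varrho$ finishes the proof.
\end{proof}

\section{Application to coupled dispersive systems}\label{s:C}

We prove Corollary \ref{C}. By Duhamel's formula, $u(t)$ is a constant times an integral over $0\le t'\le t$ of operators $T_\zeta^\Phi$ with phases $(t-t')\varphi_0,t'\varphi_1,\dots,t'\varphi_N$. These phases are of order $s$, uniformly for $t\le T$.

Write $f_j=\jap D^{-\varkappa}F_j$, and pair with $\jap D^{\varkappa_0}F_0$, where $F_0\in L^{p_0'}$. In the decomposition of Section \ref{s:dec} the $c_k$ are now constants. Each $u_j$ with $j\ge1$ is $O(2^{-k_j\varkappa})$ times a wave of $F_j$, and $u_0$ is $O(2^{k_0\varkappa_0})$ times a wave of $F_0$. At least one input is top and $\varkappa,\varkappa_0\ge0$, so
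\[
2^{km_\zeta}2^{k_0\varkappa_0}\prod_{j=1}^N2^{-k_j\varkappa}\lesssim2^{km_*}.
\]
The corollary follows from \eqref{form} with $m=m_*$, after integration in $t'$. \qed

\end{document}
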